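\documentclass[11pt]{amsart}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\F{\mathcal F}
\def\s{\sigma}

\begin{document}

\title[Blow-up from one Gaussian variable]
{Almost sure blow-up in reaction--diffusion equations with white noise,
from one Gaussian variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez Bonder and Groisman that
solutions of $u_t=u_{xx}+f(u)+\s\dot W$ on an interval explode almost surely
when $f$ is nonnegative and convex and $\int^\infty 1/f<\infty$. The product
rule shows that a solution can survive only if an explicit Gaussian variable
lies below a fixed constant. No explosion test, comparison theorem or estimate
on the paths of the noise is needed.
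\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stochastic reaction--diffusion equation
\begin{equation}\label{SPDE}
u_t=u_{xx}+f(u)+\s\dot W(x,t),\qquad 0<x<1,\quad t>0,
\end{equation}
with $u(0,t)=u(1,t)=0$, where $\dot W$ is space--time white noise and $\s>0$.
The hypothesis on the reaction term is that
\begin{equation}\label{H}
f:\R\to[0,\infty)\ \text{ is convex and }\ \int^\infty\frac{dv}{f(v)}<\infty.
\end{equation}

For $\s=0$ and $f(v)=(v_+)^p$, $p>1$, small initial data give global solutions.
Fern\'andez Bonder and Groisman \cite[Theorem 3.2]{FBG} discovered that none of
these survives the noise: under \eqref{H}, for every $\s>0$ and every
nonnegative initial datum, the solution blows up in finite time almost surely.
The integral condition is sharp, as was shown later in \cite{DKZ,FN}. Our
purpose is to give a simpler proof of their theorem.

The proof in \cite{FBG} starts with Kaplan's method \cite{Kap}: the projection
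$\Phi$ of $u$ on the first eigenfunction satisfies a scalar stochastic
differential inequality with drift $f(v)-\pi^2v$. One then introduces the
diffusion that solves the corresponding equation, compares $\Phi$ with it, and
applies Feller's test \cite[Chapter 5]{KS}. The difficulty lies in that test and
in the integral estimates needed to verify its hypotheses. Foondun and Nualart
\cite{FN} adapt this proof to fractional equations in a ball.

A second method, due to Le\'on and Villa \cite{LV} and used on the whole line in
\cite{FN}, works path by path. The law of the iterated logarithm and an
oscillation estimate show that the noise term stays above any given level
throughout some time interval of length one. A comparison with an ordinary
differential equation then forces explosion. This method asks for a nonnegative
drift. To use it for $\Phi$ one would absorb the term $-\pi^2v$ into the noise,
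and prove the same path property for an Ornstein--Uhlenbeck process. Among
recent works on related equations, Li, Shiozawa and Wang \cite{LSW} obtain almost
sure explosion for L\'evy noise from a return condition and the strong Markov
property, and Salins and Zhang \cite{SZ} obtain explosion with positive
probability for multiplicative noise by Khasminskii's Lyapunov method.

We keep Kaplan's projection, as in \cite{FBG}, and replace everything after it
by one computation. Add a constant to the drift to make it positive, let $y$ be
an exploding solution of the resulting deterministic equation, and differentiate
$$
\frac{\Phi-y}{y'}.
$$
By convexity, $\Phi$ drops out of the lower bound for the differential. If $u$
is global, the quotient tends to zero when $y$ explodes, and this bounds a
Wiener integral with deterministic integrand by a constant. So the only
probability to be estimated is that of a half-line under a normal law. The proof
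uses no auxiliary stochastic equation, comparison theorem, second order It\^o
formula, recurrence argument or Markov property of the solution. It also allows
initial data of either sign.

The ingredients have classical sources. Replacing a convex nonlinearity by its
tangents along a curve is the quasilinearization of Bellman and Kalaba
\cite{Kal}. Choosing a weight that eliminates the unknown is the idea of the
test function method of Mitidieri and Pohozaev \cite{MP}. Our last step is an
elementary form of the usual argument with L\'evy's zero--one law. What we have
not seen elsewhere is the resulting reduction of almost sure blow-up to a single
Gaussian variable.

\subsection*{Organization of the paper}
Section \ref{formulation} recalls the definition of the solution and of its
explosion time. The theorem is proved in Section \ref{explosions}. Section
\ref{approximations} shows that the same lemma covers the semidiscrete scheme of
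\cite{FBG}.

\section{Formulation of the problem}\label{formulation}

The setting is that of \cite{FBG}. On a filtered probability space
$(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfying the usual conditions, the white noise
is adapted, and its restriction to times after $s$ is independent of $\F_s$. The
initial datum $u_0$ belongs to $C_0([0,1])$, the space of continuous functions
vanishing at both endpoints.

For globally Lipschitz $f$ there is a unique continuous adapted
$C_0([0,1])$-valued process $u$ such that, for each
$\varphi\in C^2([0,1])\cap C_0([0,1])$, almost surely for all $t$,
\begin{equation}\label{weak}
\begin{aligned}
\int_0^1u(x,t)\varphi(x)\,dx={}&\int_0^1u_0\varphi\,dx
+\int_0^t\!\!\int_0^1\big(u\varphi''+f(u)\varphi\big)\,dx\,dr\\
&+\s\int_0^t\!\!\int_0^1\varphi(x)\,dW(x,r);
\end{aligned}
\end{equation}
see \cite{BP,Walsh}. A convex $f$ is locally Lipschitz. Freezing it outside
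$[-n,n]$ defines $u$ up to the first time $T_n$ at which
$\|u(\cdot,t)\|_\infty\ge n$, and these definitions are consistent. The
\emph{explosion time} is the stopping time $T=\lim T_n$, and \emph{blow-up in
finite time} is the event $\{T<\infty\}$. All we use is that $T$ is a stopping
time, and that on $[0,T)$ the process $u$ is continuous and satisfies
\eqref{weak}.

\section{Explosions}\label{explosions}

We first carry out the projection. The function $\phi(x)=\frac\pi2\sin(\pi x)$
is a probability density on $(0,1)$, with $\phi''=-\pi^2\phi$ and
$\int_0^1\phi^2=\pi^2/8$. Put $\lambda=\pi^2$, $\kappa=\s\pi/\sqrt8$ and
$$
\Phi(t)=\int_0^1u(x,t)\phi(x)\,dx,\qquad
B(t)=\frac{\sqrt8}{\pi}\int_0^t\!\!\int_0^1\phi(x)\,dW(x,r).
$$
Then $B$ is a standard $(\F_t)$-Brownian motion. Formula \eqref{weak} with
$\varphi=\phi$ and Jensen's inequality $\int_0^1f(u)\phi\,dx\ge f(\Phi)$ give
\begin{equation}\label{ineq}
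d\Phi\ge\big(f(\Phi)-\lambda\Phi\big)\,dt+\kappa\,dB\qquad\text{on }[0,T).
\end{equation}
This notation means that, almost surely, $\Phi-\kappa B$ is $C^1$ on $[0,T)$
with derivative at least $f(\Phi)-\lambda\Phi$. We show that such an inequality
cannot hold forever.

\begin{lema}\label{main}
Assume \eqref{H}. Let $\lambda,\kappa>0$, let $B$ be a standard
$(\F_t)$-Brownian motion and let $T$ be a stopping time. If a real valued
process $\Phi$ satisfies \eqref{ineq}, then $\P(T=\infty)=0$.
\end{lema}

\begin{proof}
The slope $(f(v)-f(0))/v$ is nondecreasing for $v>0$, and it is unbounded above
because $\int^\infty1/f<\infty$. Hence $f(v)/v\to\infty$ as $v\to+\infty$. Since
also $f\ge0$, there is a constant $K\ge1$ such that
$$
g(v):=f(v)-\lambda v+K\ge1+\lambda|v|\qquad\text{for all }v\in\R.
$$
The function $g$ is convex and $g/f\to1$ at $+\infty$. Thus $g(v)/v\to\infty$
as $v\to+\infty$, and $\int^\infty1/g<\infty$.

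Fix numbers $s\ge0$ and $a\le0$. The solution of
$$
y'=g(y),\qquad y(s)=a,
$$
increases to $+\infty$ at the finite, deterministic time
$\tau=s+\int_a^\infty dv/g(v)$. For $s\le t<\tau\wedge T$, the product rule (see
Remark \ref{product}) gives
\begin{equation}\label{key}
d\,\frac{\Phi-y}{g(y)}
=\frac{d\Phi-\big[g(y)+g'(y)(\Phi-y)\big]\,dt}{g(y)}
\ge\frac{\kappa\,dB-K\,dt}{g(y)}.
\end{equation}
Indeed, the bracket is at most $g(\Phi)$ by convexity, and
$d\Phi-g(\Phi)\,dt\ge\kappa\,dB-K\,dt$ by \eqref{ineq}.

Suppose that $T=\infty$ and $\Phi(s)\ge a$. Then $(\Phi-y)/g(y)$ is nonnegative
at $t=s$. It tends to $0$ as $t\nearrow\tau$, because $\Phi$ is bounded on
$[s,\tau]$ and $g(y)/y\to\infty$. Integrating \eqref{key} and substituting
$v=y(t)$, we find that almost surely on this event
\begin{equation}\label{bound}
N:=\kappa\int_s^\tau\frac{dB}{g(y)}\le K\int_s^\tau\frac{dt}{g(y)}
=K\int_a^\infty\frac{dv}{g(v)^2}\le\frac{2K}{\lambda}.
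\end{equation}

The integrand $1/g(y)$ is deterministic and bounded. So $N$ is a centered normal
variable, independent of $\F_s$, with variance
$$
\kappa^2\int_a^\infty\frac{dv}{g(v)^3}
\ge\kappa^2\int_0^\infty\frac{dv}{g(v)^3}>0.
$$
Hence $\P(N\le2K/\lambda)\le q$ for some $q<1$ that depends on neither $a$ nor
$s$. Since $\{T>s\}\in\F_s$,
$$
\P\big(T=\infty,\ \Phi(s)\ge a\big)
\le\P\big(T>s,\ N\le2K/\lambda\big)\le q\,\P(T>s).
$$
Let $a\to-\infty$ and then $s\to\infty$. We get
$\P(T=\infty)\le q\,\P(T=\infty)$, and so $\P(T=\infty)=0$.
\end{proof}

Applied to the projection of $u$, the lemma yields the theorem of \cite{FBG},
with no sign condition on the datum.

\begin{teo}\label{theorem}
Suppose that $f$ satisfies \eqref{H} and that $\s>0$. For every
$u_0\in C_0([0,1])$, the explosion time of the solution of \eqref{SPDE}
satisfies
$$
\P(T<\infty)=1.
$$
\end{teo}

\begin{rem}\label{product}
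The equality in \eqref{key} requires no smoothness of $f$. The convex function
$g$ is locally Lipschitz and differentiable off a countable set, and $y$ is
$C^1$ and strictly increasing. So $\psi=1/g(y)$ is locally Lipschitz on
$[s,\tau)$, with $\psi'=-g'(y)\psi$ at all but countably many times. Write
$$
(\Phi-y)\psi=(\Phi-\kappa B-y)\psi+\kappa B\psi.
$$
The first term is a product of locally Lipschitz functions. For the second,
$d(B\psi)=\psi\,dB+B\psi'\,dt$ is integration by parts in a Wiener integral. As
$0<\psi\le1$, the integral $\int_s^t\psi\,dB$ is almost surely continuous up to
$t=\tau$, which is the limit taken in \eqref{bound}.
\end{rem}

\begin{rem}
The proof is quantitative, since \eqref{bound} uses only $T>\tau$ and
$\Phi(s)\ge a$. For $u_0\ge0$, take $s=a=0$. With $Z$ a standard normal
variable,
$$
\P\Big(T\le\int_0^\infty\frac{dv}{g(v)}\Big)\ge\P\Big(Z>\frac C\s\Big),
\qquad
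C=\frac{2\sqrt8\,K}{\pi^3}\Big(\int_0^\infty\frac{dv}{g(v)^3}\Big)^{-1/2}.
$$
Neither $g$ nor $C$ depends on $\s$. For small noise this is a lower bound of
the form $e^{-c/\s^2}$ for the probability of explosion within a fixed time, in
agreement with the heuristics in \cite[Section 5]{FBG}.
\end{rem}

\section{Numerical approximations}\label{approximations}

Up to the labeling of the nodes, the finite difference scheme of \cite{FBG} with
mesh size $h>0$ is
\begin{equation}\label{scheme}
dU_i=\Big(\frac{U_{i+1}-2U_i+U_{i-1}}{h^2}+f(U_i)\Big)\,dt
+\frac{\s}{\sqrt h}\,dw_i,\qquad1\le i\le n-1,
\end{equation}
where $n\ge2$, $U_0=U_n=0$, and $(w_1,\dots,w_{n-1})$ is a standard Brownian
motion in $\R^{n-1}$. Its almost sure explosion \cite[Theorem 4.1]{FBG} is
another case of Lemma \ref{main}.

\begin{teo}
Suppose that $f$ satisfies \eqref{H} and that $\s>0$. From any initial vector,
the solution of \eqref{scheme} explodes in finite time almost surely.
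\end{teo}

\begin{proof}
Let $\phi_i=c\sin(\pi i/n)$ for $0\le i\le n$, with $c>0$ chosen so that
$\sum_i\phi_i=1$. Then $\phi_{i+1}+\phi_{i-1}=2\cos(\pi/n)\phi_i$ for $0<i<n$.
By summation by parts and Jensen's inequality, $\Phi=\sum_i\phi_iU_i$ satisfies
\eqref{ineq} up to the explosion time, with
$$
\lambda=\frac{2-2\cos(\pi/n)}{h^2},\qquad
\kappa^2=\frac{\s^2}{h}\sum_{i=1}^{n-1}\phi_i^2,\qquad
B=\frac{\s}{\kappa\sqrt h}\sum_{i=1}^{n-1}\phi_iw_i.
$$
Lemma \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
R.~Buckdahn and \'E.~Pardoux.
\newblock Monotonicity methods for white noise driven quasi-linear SPDEs.
\newblock In {\em Diffusion processes and related problems in analysis,
Vol.~I}, Progr. Probab. 22, pages 219--233. Birkh\"auser, 1990.

\bibitem{DKZ}
R.~C. Dalang, D.~Khoshnevisan and T.~Zhang.
\newblock Global solutions to stochastic reaction--diffusion equations with
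super-linear drift and multiplicative noise.
\newblock {\em Ann. Probab.}, 47:519--559, 2019.

\bibitem{FBG}
J.~Fern\'andez Bonder and P.~Groisman.
\newblock Time--space white noise eliminates global solutions in
reaction--diffusion equations.
\newblock {\em Phys. D}, 238:209--215, 2009. Numbering as in arXiv:0802.0633.

\bibitem{FN}
M.~Foondun and E.~Nualart.
\newblock The Osgood condition for stochastic partial differential equations.
\newblock {\em Bernoulli}, 27:295--311, 2021.

\bibitem{Kal}
R.~Kalaba.
\newblock On nonlinear differential equations, the maximum operation, and
monotone convergence.
\newblock {\em J. Math. Mech.}, 8:519--574, 1959.

\bibitem{Kap}
S.~Kaplan.
\newblock On the growth of solutions of quasi-linear parabolic equations.
\newblock {\em Comm. Pure Appl. Math.}, 16:305--330, 1963.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\newblock {\em Brownian motion and stochastic calculus}.
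\newblock Springer, second edition, 1991.

\bibitem{LV}
J.~A. Le\'on and J.~Villa.
\newblock An Osgood criterion for integral equations with applications to
stochastic differential equations with an additive noise.
\newblock {\em Statist. Probab. Lett.}, 81:470--477, 2011.

\bibitem{LSW}
P.-S. Li, Y.~Shiozawa and J.~Wang.
\newblock Finite explosion for one-dimensional L\'evy driven SDEs and its
application to SPDEs.
\newblock arXiv:2609.21954, 2026.

\bibitem{MP}
E.~Mitidieri and S.~I. Pohozaev.
\newblock A priori estimates and blow-up of solutions to nonlinear partial
differential equations and inequalities.
\newblock {\em Proc. Steklov Inst. Math.}, 234:1--362, 2001.

\bibitem{SZ}
M.~Salins and Y.~Zhang.
\newblock Positive probability of explosion for stochastic heat equation with
superlinear accretive reaction term and polynomially growing multiplicative
noise.
\newblock arXiv:2605.11319, 2026.

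\bibitem{Walsh}
J.~B. Walsh.
\newblock An introduction to stochastic partial differential equations.
\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV},
Lecture Notes in Math. 1180, pages 265--439. Springer, 1986.

\end{thebibliography}
\end{document}
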